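\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\ex}{ex}
\begin{document}
\title{Independent sets in triangle-free planar graphs without Thomas-Walls tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Venters proved that the independence ratio of a plane triangle-free graph is bounded away from $1/3$
unless the graph contains a long clean Thomas-Walls tube. We give a short self-contained proof that makes no use of colourings.
It also yields an explicit bound: an $n$-vertex plane triangle-free graph with no clean $k$-tube has an independent set of size at least
$\bigl(1+\frac{1}{50000k}\bigr)\frac n3$. The order $1/k$ of the improvement is best possible.
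\end{abstract}

When can the largest independent set of a planar triangle-free graph cover only about a third of its vertices?
It always covers at least a third, by the theorem of Gr\"otzsch~\cite{grotzsch}. Steinberg and Tovey~\cite{st} raised the bound
for $n$-vertex graphs to $(n+1)/3$ and described an infinite family attaining it, and Dvo\v{r}\'ak et al.~\cite{dmmp} showed that
no other graphs attain it. Dvo\v{r}\'ak and Mnich~\cite{dm} obtained an improvement linear in $n$ for graphs without separating $4$-cycles.
Finally, Dvo\v{r}\'ak and Venters~\cite{dv} identified the only obstruction to a linear improvement in general. To describe it, we need some definitions.

All graphs are finite and simple, and we regard plane graphs as drawn on the sphere. We write $|G|$, $e(G)$, $c(G)$ and $\alpha(G)$
for the number of vertices, the number of edges, the number of components and the independence number of $G$.
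A \emph{$k$-face} is a face that is an open disk bounded by a $k$-cycle, and $f_4(G)$ is the number of $4$-faces of $G$.

Take disjoint $4$-cycles $C_1,\ldots,C_k$, and let $L_i$ and $R_i$ be the two pairs of opposite vertices of $C_i$.
For each $i<k$, identify a vertex of $R_i$ with a vertex of $L_{i+1}$, and join the remaining vertices of these two pairs by an edge.
The result is the \emph{reduced Thomas-Walls graph} $T'_k$, named after~\cite{tw}. A \emph{clean Thomas-Walls $k$-tube} in a plane graph $G$
is a subgraph isomorphic to $T'_k$ whose $5$-faces are all faces of $G$. The following is the main result of~\cite{dv}, where the constant $\gamma_k>0$ is not made explicit.

\begin{theorem}\label{thm-main}
Let $k$ be a positive integer and let $\gamma_k=\frac{1}{50000k}$. If a plane triangle-free graph $G$ contains no clean Thomas-Walls $k$-tube, then
$\alpha(G)\ge \frac{(1+\gamma_k)|G|}{3}$.
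\end{theorem}

We have not tried to optimise the number $50000$. The order of $\gamma_k$ is correct, since the graph of Steinberg and Tovey with $3k+2$ vertices
has independence number $k+1$ and only $k-1$ cycles of length four. The structural and algorithmic consequences derived in~\cite{dv}, such as the linear kernel,
inherit explicit constants.

The proof in~\cite{dv} depends on the precolouring extension theory of Dvo\v{r}\'ak, Kr\'al' and Thomas and of Dvo\v{r}\'ak and Lidick\'y,
on results about fractional colourings and scattered sets, and on the theorem of Dvo\v{r}\'ak and Mnich. We use none of these, nor Gr\"otzsch's theorem.
Apart from Euler's formula and basic properties of plane drawings, we only need the classical fact that the dodecahedron is the unique $3$-connected cubic plane graph with all faces of length five.
The argument is an induction built around the following inequality.

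\begin{theorem}\label{thm-ineq}
Every connected plane triangle-free graph $G$ satisfies
$$7\alpha(G)\ge 4|G|-e(G)-1+f_4(G)/3.$$
\end{theorem}

Without its last term, this was proved by Heckman and Thomas~\cite{ht} for connected triangle-free graphs of maximum degree three,
and by L\"owenstein et al.~\cite{lprr} without the restriction on degrees. In the plane, the last term matters: with it, Euler's formula turns the inequality
into $\alpha(G)\ge (|G|+1)/3$, with a bonus for every face longer than five. We show that almost every step of the induction has room to spare.
The lack of room in the remaining steps is accounted for by certain $4$-cycles, which we call links, and a graph whose links are numerous enough contains a long clean tube.

Several of our tools are known. Proving linear inequalities by deleting closed neighbourhoods is a standard method, see Radziszowski and Kreher~\cite{rk};
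Kr\"uger~\cite{kruger} used it for an inequality involving the number of all $4$-cycles. The plan of passing to an $\alpha$-critical graph, removing its $2$-cuts and then its vertices of degree two
appears for subcubic graphs in the work of Cames van Batenburg, Goedgebeur and Joret~\cite{cgj}. The reduction that deletes one neighbour of a vertex of degree three and
identifies the other two is taken from~\cite{dmmp}.

The next section collects facts about critical graphs and introduces the reductions. We then determine the irreducible graphs, first those with a vertex of degree two
(Section~\ref{sec-two}) and then the others (Section~\ref{sec-three}). Links and their relation to tubes are the subject of Section~\ref{sec-tubes}.
Both theorems are proved in Section~\ref{sec-main}.

\section{Preliminary results}

We write $d(v)$, $N(v)$ and $N[v]$ for the degree, the neighbourhood and the closed neighbourhood of a vertex $v$. A \emph{$k$-vertex} is a vertex of degree $k$,
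and a \emph{$2$-cut} is a set of two vertices whose removal disconnects the graph.

An edge is \emph{critical} if deleting it increases the independence number, and a graph is \emph{critical} if all its edges are.
If an edge $wp$ of $G$ is critical, then $G$ has an independent set of size $\alpha(G)-1$ disjoint from $N[w]\cup N[p]$. We call it a \emph{witness} for $wp$.

\begin{observation}\label{obs-dom}
If $t$ and $r$ are distinct vertices with $N(t)\subseteq N(r)$ and $p\in N(t)$, then the edge $rp$ is not critical.
In particular, no $2$-vertex of a critical graph lies on a $4$-cycle.
\end{observation}

Indeed, a witness for $rp$ together with $r$ and $t$ would be independent. The next lemma is a form of a well-known decomposition of critical graphs (see~\cite{lovasz,cgj}); we include a proof.

\begin{lemma}\label{lemma-cut}
A connected critical graph $G$ with at least three vertices is $2$-connected. If $\{w,w'\}$ is a $2$-cut in $G$, then $ww'\notin E(G)$ and $G-\{w,w'\}$ has exactly two components.
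They can be labelled $A$ and $B$ so that no vertex of $B$ is adjacent to both $w$ and $w'$, and
$$\alpha(G_A)+\alpha(G_B)\le\alpha(G)+2.$$
Here $G_A$ arises from $G-V(B)$ by joining $w$ to $w'$ by a new path of length three, and $G_B$ arises from $G-V(A)$ by joining them by a new path of length two.
\end{lemma}
\begin{proof}
Let $Z$ be a minimal vertex cut of size at most two and let $w\in Z$. For a component $D$ of $G-Z$ and $S\subseteq Z$, let $\alpha_D(S)$ be the largest size of an independent set in $D$ with no neighbour in $S$.
A maximum independent set of $G$ that meets $Z$ in $S$ has exactly $\alpha_D(S)$ vertices in $D$.

For each component $D$, choose a neighbour $p$ of $w$ in $D$ and a witness $I$ for $wp$, and let $S_D=I\cap Z\subseteq Z\setminus\{w\}$. Both $I\cup\{p\}$ and $I\cup\{w\}$ are maximum independent sets. Hence
$$\alpha_D(S_D\cup\{w\})=\alpha_D(S_D)-1\quad\text{and}\quad \alpha_{D'}(S_D\cup\{w\})=\alpha_{D'}(S_D)\text{ for }D'\ne D.$$
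The sets $S_D$ are therefore pairwise distinct. It follows that $Z=\{w,w'\}$ has size two, and that there are exactly two components $A$ and $B$, where $S_A=\emptyset$ and $S_B=\{w'\}$.
This last equality holds for every choice of $p\in V(B)$, and so $w'$ is adjacent neither to $w$ nor to any neighbour of $w$ in $B$.

The displayed equalities give $\alpha_A(\{w'\})=\alpha_A(Z)\le\alpha_A(\{w\})=\alpha_A(\emptyset)-1$ and $\alpha_B(Z)=\alpha_B(\{w'\})-1\le\alpha_B(\emptyset)-1$.
An independent set of $G_A$ has at most two vertices on the new path, and at most one if it avoids $Z$. Thus $\alpha(G_A)\le\alpha_A(\emptyset)+1$.
An independent set of $G_B$ has two vertices on the new path only if it contains $Z$. Thus $\alpha(G_B)\le\alpha_B(\emptyset)+1$.
Finally, $\alpha_A(\emptyset)+\alpha_B(\emptyset)\le\alpha(G)$.
\end{proof}

For a plane triangle-free graph $G$, possibly disconnected or null, let
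\begin{align*}
\varphi(G)&=3\bigl(e(G)-|G|+c(G)\bigr)-f_4(G),\\
\psi(G)&=21\alpha(G)-9|G|+\varphi(G),\\
\ex(G)&=3\alpha(G)-|G|-c(G).
\end{align*}
Theorem~\ref{thm-ineq} says that $\psi(G)\ge0$ when $G$ is connected. Suppose that $G$ is connected and $|G|\ge4$. Then every face $f$ has length $|f|\ge4$, with equality only for $4$-faces.
Let $\lambda(G)=\sum_f\max(0,|f|-5)$. Euler's formula gives
\begin{equation}\label{eq-euler}
\lambda(G)=5|G|-3e(G)-10+f_4(G),\quad\text{and hence}\quad \psi(G)+\lambda(G)=7\ex(G).
\end{equation}

A \emph{step} is one of the following operations: deleting an edge, deleting an isolated vertex, or \emph{folding} a $2$-vertex that lies on no cycle of length at most five, that is, contracting both its edges.
Each step produces a plane triangle-free graph. Deleting an edge of a cycle destroys at most two $4$-faces, and so it decreases $\varphi$ by at least one.
All other steps preserve $e(G)-|G|+c(G)$ and destroy no $4$-face. Hence, \emph{no step increases $\varphi$}.

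A \emph{reduction} of $G$ is a graph $H$ obtained from $G$ by a sequence of steps such that $\alpha(H)\le\alpha(G)$. Its \emph{gain} is $\psi(G)-\psi(H)$.
Reductions can be composed, and their gains add up. We say that $G$ is \emph{$t$-reducible} if it has a reduction with positive gain and with at least $|G|-t$ vertices.
For $X\subseteq V(G)$, let $e(X)$ and $q(X)$ be the numbers of edges and of $4$-faces incident with at least one vertex of $X$. We write $q(v)$ for $q(\{v\})$.

\begin{lemma}\label{lemma-gain}
Let $G$ be a plane triangle-free graph.
\begin{itemize}
\item[(a)] Deleting a non-critical edge of a cycle has gain at least $1$. In particular, if $G$ is $2$-connected and not $0$-reducible, then it is critical.
\item[(b)] If $G$ has a vertex of degree at most one, then it is $2$-reducible.
\item[(c)] Suppose that $G$ is connected and $G-X$ has at most one component. If $X$ contains an independent set $S$ together with all its neighbours, then $G-X$ is a reduction with gain at least
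$$21|S|-12|X|+3e(X)-q(X).$$
\item[(d)] If a $2$-vertex $v$ lies on no $5$-cycle, then $G$ has a reduction with $|G|-2$ vertices and gain at least $3$. The gain is at least $5$ if $v$ is incident with a $4$-face and $|G|\ge5$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) holds because $\varphi$ decreases. In (b), deleting the closed neighbourhood of the vertex decreases $\alpha$ and has gain at least $21-18$.
Part (c) follows from the definition of $\psi$, since $\alpha(G)\ge\alpha(G-X)+|S|$.

For (d), let $N(v)=\{w,w'\}$. Delete the edge $w'x$ for each common neighbour $x\neq v$ of $w$ and $w'$, and then fold $v$.
The resulting graph $H$ is $G-v$ with $w$ and $w'$ identified. An independent set of $H$ gives a larger one in $G$: if it contains the new vertex, replace that vertex by $w$ and $w'$, and otherwise add $v$.
So the gain is at least $21-18$.

If $f=vwxw'$ is a $4$-face and $|G|\ge5$, delete the edge $w'x$ last. Just before this deletion, $f$ is the only $4$-face incident with both $w$ and $w'$.
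The last two steps together remove $v$ and identify $w$ with $w'$ across $f$, and every other $4$-face turns into a $4$-face of $H$.
They decrease $e(G)-|G|+c(G)$ by one, and so they decrease $\varphi$ by at least two.
\end{proof}

\section{Graphs with vertices of degree two}\label{sec-two}

We first show that the vertices of degree two in an irreducible graph come in adjacent pairs.

\begin{lemma}\label{lemma-pair}
Let $G$ be a $2$-connected plane triangle-free graph that is not a $5$-cycle and is not $3$-reducible. Then every $2$-vertex $v$ lies on a $5$-cycle $xvv'yz$ with $d(v')=2$ and $d(x)=d(y)=3$.
\end{lemma}
\begin{proof}
The graph $G$ is critical. Let $N(v)=\{x,v'\}$, where $d(v')\le d(x)$, and let $s=d(x)+d(v')$. By Lemma~\ref{lemma-cut}, the graph $G-N[v]$ has at most one component.
By Observation~\ref{obs-dom}, no $4$-face is incident with $v$, and so $q(N[v])\le s-4$. Thus deleting $N[v]$ has gain at least $21-36+3s-(s-4)=2s-11$.
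It follows that $s\le5$, that is, $d(v')=2$ and $d(x)\le3$. The same argument applied to $v'$ shows that its other neighbour $y$ has degree at most three.

By Lemma~\ref{lemma-gain}(d), the vertex $v$ lies on a $5$-cycle $xvv'yz$. If $d(x)=2$, then the adjacent vertices $y$ and $z$ form a $2$-cut, contrary to Lemma~\ref{lemma-cut}.
Hence $d(x)=3$, and symmetrically $d(y)=3$.
\end{proof}

A graph is \emph{almost $3$-connected} if it is $2$-connected and the removal of any $2$-cut leaves a component with at most two vertices. If the graph is triangle-free, then such a component consists of $2$-vertices.
Let $K_4^*$ be the graph obtained from $K_4$ by subdividing each of two disjoint edges twice.

\begin{lemma}\label{lemma-two}
Let $G$ be an almost $3$-connected plane triangle-free graph that is not $6$-reducible. If $G$ has a $2$-vertex, then $G$ is a $5$-cycle or $K_4^*$.
\end{lemma}
\begin{proof}
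The graph $G$ is critical. Suppose that it is not a $5$-cycle, and let $xvv'yz$ be a cycle as in Lemma~\ref{lemma-pair}. By that lemma, every $2$-vertex has a neighbour of degree two, and so $d(z)\ge3$.
Let $x'$ and $y'$ be the neighbours of $x$ and $y$ outside the cycle.

If $x'=y'$, then $\{z,x'\}$ is a $2$-cut, and one of its two components has vertex set $\{x,v,v',y\}$. The other one has at most two vertices, and it has exactly two by Observation~\ref{obs-dom}.
Hence $G=K_4^*$. From now on, we assume that $x'\ne y'$ and derive a contradiction.

We claim that $z$ and $x'$ have no common neighbour $z'\neq x$. Such a vertex would lie outside the $5$-cycle. A witness $I$ for $zz'$ would avoid $x$, $y$, $z$ and $x'$, and thus $(I\setminus\{v,v'\})\cup\{z',x,v'\}$ would be an independent set larger than $\alpha(G)$.
This proves the claim. Together with Observation~\ref{obs-dom}, it shows that $q(N[v])=0$.

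Let $G_1=G-N[v]=G-\{x,v,v'\}$. This graph is connected by Lemma~\ref{lemma-cut}, and it is a reduction with gain at least $21-36+15=0$. Consequently, $G_1$ is not $3$-reducible.
The vertices $y$, $z$ and $x'$ each lose one neighbour in $G_1$, and all other degrees are unchanged. By Lemma~\ref{lemma-gain}(b), we have $d(x')\ge3$ in $G$, and symmetrically $d(y')\ge3$. In particular, $G_1$ is not a $5$-cycle.

Next, we show that $G_1$ is $2$-connected. The graph $G_1-y$ is connected, by Lemma~\ref{lemma-cut} applied to the $2$-cut $\{x,y\}$. If $p\ne y$ were a cutvertex of $G_1$, then $\{x,p\}$ would be a $2$-cut in $G$.
Its component with at most two vertices would contain a neighbour of $x$ of degree two. The only such neighbour is $v$, but the component of $v$ also contains $v'$ and $y$.

Therefore, Lemma~\ref{lemma-pair} applies to $G_1$. As $y$ is a $2$-vertex of $G_1$, its neighbour $y'$ has degree three. By symmetry, $x'$ has degree three in $G$, and so it is a $2$-vertex of $G_1$.
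Hence $G_1$ contains a path $x'pr$, where $p$ has degree two and $r$ has degree three in $G_1$. Since $x'$ is adjacent neither to $y$ nor to $z$, the vertex $p$ has degree two in $G$ as well.
Both its neighbours have degree at least three in $G$, which contradicts Lemma~\ref{lemma-pair}.
\end{proof}

\section{Graphs of minimum degree three}\label{sec-three}

Here the main task is to deal with $4$-faces. We start with a familiar property of them.

\begin{observation}\label{obs-diag}
If $v_1v_2v_3v_4$ is a $4$-face of a plane triangle-free graph, then there cannot be both a path of length three from $v_1$ to $v_3$ and a path of length three from $v_2$ to $v_4$.
\end{observation}

Indeed, the inner vertices of such paths avoid the face, as there are no triangles. By planarity the paths share an inner vertex, and this vertex forms a triangle with an edge of the face.

\begin{lemma}\label{lemma-path}
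Let $G$ be a $3$-connected plane triangle-free graph that is not $3$-reducible. Let $f=vwxw'$ be a $4$-face with $d(v)=3$, and let $u$ be the third neighbour of $v$.
Then $G-u$ contains a path of length three from $w$ to $w'$.
\end{lemma}
\begin{proof}
The graph $G$ is critical and has at least six vertices. Call the pair $(v,f)$ \emph{open} if the path does not exist, and suppose that this is the case.
In $G-u$, the vertex $v$ has degree two, is incident with $f$, and lies on no $5$-cycle. Deleting $u$ and then applying Lemma~\ref{lemma-gain}(d) removes three vertices and has gain at least
$$\bigl(3d(u)-12-q(u)\bigr)+5.$$
This is not positive and $q(u)\le d(u)$, so $d(u)=3$ and $q(u)\ge2$.

Suppose that both faces at the edge $uv$ are $4$-faces, say $uvwy$ and $uvw'y'$. A witness for $wy$ misses $w'$ or $y'$, since they are adjacent.
In the first case we can add $v$ and $y$ to it, and in the second case $u$ and $w$. Both are impossible. We conclude that every open pair has the following property.
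\begin{itemize}
\item[($\star$)] \emph{The vertex $u$ has degree three, exactly one face at the edge $uv$ is a $4$-face, and the face at $u$ that is not incident with $uv$ is a $4$-face.}
\end{itemize}

By symmetry, let $g=uvwy$ be the $4$-face at $uv$, and let $t$ be the neighbour of $u$ other than $v$ and $y$. The pair $(u,g)$ is also open.
Indeed, in a path $vaby$, the vertex $a$ is not adjacent to $y$, and so $a=w'$; but then $w'byw$ is a path of length three in $G-u$.
By ($\star$) applied to $(u,g)$, the vertex $t$ has degree three and is incident with a $4$-face $tprp'$, where $N(t)=\{u,p,p'\}$.

In $G-u$, the vertex $t$ has degree two, and so neither $rp$ nor $rp'$ is critical there by Observation~\ref{obs-dom}. These two edges are not both incident with $f$.
Otherwise $p$ and $p'$ would be opposite vertices of $f$; as $t$ is not adjacent to $v$, we would have $\{p,p'\}=\{w,w'\}$ and $N(t)=N(v)$, contrary to Observation~\ref{obs-dom}.
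Now delete $u$, then delete one of the two edges that is not incident with $f$, and then apply Lemma~\ref{lemma-gain}(d) to $v$. This removes three vertices and has gain at least $(9-12-2)+1+5=1$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma-three}
Let $G$ be a $3$-connected plane triangle-free graph that is not $4$-reducible. Then $G$ is cubic, it has no $4$-faces, and $\psi(G)\ge\psi(G-N[v])$ for every vertex $v$.
\end{lemma}
\begin{proof}
Lemma~\ref{lemma-path} and Observation~\ref{obs-diag} imply that
\begin{itemize}
\item[(i)] \emph{no $4$-face is incident with two adjacent $3$-vertices.}
\end{itemize}
We also claim that
\begin{itemize}
\item[(ii)] \emph{a $3$-vertex $v$ with $q(v)=3$ has a neighbour of degree at least five.}
\end{itemize}
Otherwise, its neighbours $w_1$, $w_2$ and $w_3$ have degree four by (i). For $\{i,j,k\}=\{1,2,3\}$, let $vw_ix_kw_j$ be the faces at $v$, and let $N(w_i)=\{v,x_j,x_k,y_i\}$.
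By Lemma~\ref{lemma-path}, any two vertices $w_i$ and $w_j$ are joined by a path $w_iabw_j$. The vertex $a$ is not adjacent to $w_j$, so $a\notin\{v,x_k\}$.
If $a=x_j$, then $vw_jbx_j$ and the path joining $w_i$ to $w_k$ contradict Observation~\ref{obs-diag}. Hence $a=y_i$, and symmetrically $b=y_j$. But then $y_1y_2y_3$ is a triangle. This proves (ii).

Let $v$ be any $3$-vertex. Each component of $G-N(v)$ has edges to all three vertices of $N(v)$. Since $G$ has no $K_{3,3}$ minor, it follows that $G-N[v]$ has at most one component.
For $u\in N(v)$, let $\beta(u)$ be $3(d(u)-3)$ minus the number of $4$-faces incident with $u$ but not with the edge $uv$. Note that $\beta(u)\ge 2d(u)-7$. By Lemma~\ref{lemma-gain}(c),
\begin{equation}\label{eq-three}
0\ge\psi(G)-\psi(G-N[v])\ge 21-48+3\sum_{u\in N(v)}d(u)-q(N[v])\ge\sum_{u\in N(v)}\beta(u)-q(v).
\end{equation}
If $q(v)\ge2$, then all neighbours of $v$ have degree at least four by (i). The last sum is then at least $3$, and at least $5$ if $q(v)=3$ by (ii). This contradicts (\ref{eq-three}). Hence every $3$-vertex is incident with at most one $4$-face.

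If $q(v)=1$, then the two neighbours of $v$ on its $4$-face have degree at least four, and so the third neighbour $u$ has $\beta(u)<0$. Thus,
\begin{itemize}
\item[(iii)] \emph{a $3$-vertex $v$ with $q(v)=1$ has exactly one neighbour $u$ of degree three, and $q(u)=1$.}
\end{itemize}
If $q(v)=0$, then by (iii) each neighbour $u$ of degree three has $q(u)=0$ and $\beta(u)=0$, while all other neighbours have $\beta(u)>0$. By (\ref{eq-three}), all neighbours of $v$ are $3$-vertices incident with no $4$-face.
As $G$ is connected, the same then holds for all its vertices. The right-hand side of (\ref{eq-three}) is zero, and the lemma follows.

It remains to exclude the case that every $3$-vertex $v$ has $q(v)=1$. By (iii), the $3$-vertices then induce a matching $M$.
A face $f$ is incident with at most $|f|/3$ edges of $M$, and with none if $|f|=4$ by (i). In all cases, it is incident with at most $|f|-4$ of them. Therefore,
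$$\sum_f(|f|-4)+\sum_v(d(v)-4)\ge 2|M|-2|M|=0.$$
However, the left-hand side equals $-8$ by Euler's formula.
\end{proof}

\section{Thomas-Walls tubes}\label{sec-tubes}

A \emph{link} in a plane triangle-free graph $G$ is a $4$-cycle $v_1v_2v_3v_4$ whose vertices have degree at least three, such that all other edges at $v_1$ and $v_3$ leave the cycle on one side,
and all other edges at $v_2$ and $v_4$ leave it on the other side. (Links are thus left-right, or Petrie, cycles.)
At each vertex of a link, its two edges form an angle that contains no other edge. We call this angle a \emph{corner}, and we also view it as a path of length two in the boundary of a face.
Consecutive corners lie on opposite sides of the link. Let $\tau(G)$ be the number of links, and let
$$\sigma(G)=2\bigl(e(G)-|G|\bigr)+f_4(G)-4\tau(G).$$

\begin{lemma}\label{lemma-links}
Distinct links are edge-disjoint and do not cross.
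\end{lemma}
\begin{proof}
Suppose that distinct links $C$ and $C'$ share an edge. Then $C'$ contains a path that joins two vertices of $C$ and otherwise lies on one side of $C$. Its ends are opposite on $C$, and hence non-adjacent.
It follows that $C=v_1v_2v_3v_4$ and $C'=v_1v_2v_3v_4'$ for some $v_4'\neq v_4$. The graph $C\cup C'$ has three faces. Since $C$ is a link, the other edges at $v_2$ enter the face bounded by $C$.
Since $C'$ is a link, they enter the face bounded by $C'$. As $d(v_2)\ge3$, this is a contradiction.

So $C$ and $C'$ are edge-disjoint. At any common vertex, both edges of $C'$ are on the same side of $C$, and thus the cycles do not cross.
\end{proof}

The next lemma is the only place where the absence of tubes is used.

\begin{lemma}\label{lemma-tube}
Let $G$ be a connected plane triangle-free graph with at least four vertices. If $G$ contains no clean Thomas-Walls $k$-tube, then
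$$|G|\le 6k\bigl(\sigma(G)+2\lambda(G)+4\bigr)+\lambda(G)/2.$$
\end{lemma}
\begin{proof}
Let $F$ be the number of faces, and let $\kappa(f)$ be the number of corners in a face $f$. By Lemma~\ref{lemma-links}, the corners in $f$ are edge-disjoint, and so $\kappa(f)\le|f|/2$.
Call $f$ \emph{good} if $|f|=5$ and $\kappa(f)=2$, and \emph{bad} otherwise. Give $f$ the weight $3-\kappa(f)$ if $|f|=4$, and $2-\kappa(f)+2(|f|-5)$ if $|f|\ge5$.
Good faces have weight zero and bad faces have weight at least one. Hence the number $m$ of bad faces satisfies
\begin{equation}\label{eq-bad}
m\le 2F+f_4(G)-4\tau(G)+2\lambda(G)=\sigma(G)+2\lambda(G)+4.
\end{equation}

Say that two faces belong to the same \emph{region} if no link separates them. By Lemma~\ref{lemma-links}, the regions are the nodes of a tree $\mathcal T$ whose edges are the links, each link joining the two regions that it bounds.
A region of degree $d$ in $\mathcal T$ contains exactly $2d$ corners.

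A good face is bounded by a $5$-cycle. Its two corners belong to different links, since two corners on the same side of one link form a $4$-cycle.
Thus every region of degree at most one contains a bad face, and in particular $m\ge1$. Moreover, the two corners of a good face share exactly one end, and the fifth edge joins their other ends.

Call a region \emph{plain} if it has degree two and all its faces are good. It then consists of two faces, each with one corner of each of its two links.
So we can label these links $v_1v_2v_3v_4$ and $v_1v_2'v_3'v_4'$ in such a way that $v_3\neq v_3'$ and the two faces are
$$v_1v_2v_3v_3'v_2'\quad\text{and}\quad v_1v_4v_3v_3'v_4'.$$

Suppose that $\mathcal T$ contains a path with edges $C_1,\ldots,C_k$ whose inner nodes are plain, and direct it from left to right. Let $L_i$ and $R_i$ be the pairs of vertices of $C_i$ whose other edges leave $C_i$ to the left and to the right, respectively.
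By the previous paragraph, $R_i$ and $L_{i+1}$ share exactly one vertex, and their other vertices are joined by an edge. For $i<j$, every common vertex of $C_i$ and $C_j$ belongs to $R_i\cap L_j$.
If $j>i+1$, such a vertex would also lie on the separating cycle $C_{i+1}$, and so it would belong to both $L_{i+1}$ and $R_{i+1}$, which is impossible.
Hence $C_1,\ldots,C_k$ and the $k-1$ joining edges form a copy of $T'_k$. Its $5$-faces are the $2k-2$ faces in the plain regions, and so it is a clean tube. This is a contradiction.

At most $m$ regions contain a bad face, and they include all leaves of $\mathcal T$. Thus fewer than $m$ regions have degree at least three, and fewer than $2m$ regions are not plain.
It follows that the edges of $\mathcal T$ are covered by fewer than $2m$ paths with plain inner nodes, and so $\tau(G)\le 2m(k-1)$. There are at most $2\tau(G)$ good faces, and hence $F\le(4k-3)m$.
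By Euler's formula, $2|G|-4=\sum_f(|f|-2)\le 3F+\lambda(G)$. Therefore $|G|\le 6km+\lambda(G)/2$, and (\ref{eq-bad}) finishes the proof.
\end{proof}

\section{Large independent sets}\label{sec-main}

It remains to bound $\sigma(G)$ in terms of $\ex(G)$. To this end, let
$$\Phi(G)=1100\,\psi(G)+34\ex(G)-\sigma(G).$$
The point of the large coefficient is that any positive gain outweighs the effect of a reduction on the other two terms.

\begin{lemma}\label{lemma-transfer}
Let $G$ be a plane triangle-free graph. Suppose that $H$ is a reduction of $G$ with positive gain and $|H|\ge|G|-6$, or that $H$ arises from $G$ by deleting a non-critical bridge.
Then $\psi(G)\ge\psi(H)$ and $\Phi(G)\ge\Phi(H)$.
\end{lemma}
\begin{proof}
Each step increases $\tau$ by at most two. Indeed, a link of the new graph was already a link before the step, unless one of its corners is one of the at most two angles
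where the deleted edge or the contracted edges used to be. By Lemma~\ref{lemma-links}, each angle is a corner of at most one link.

Let $\sigma'=\sigma+34c$, so that $\Phi(G)=1100\,\psi(G)+34(3\alpha(G)-|G|)-\sigma'(G)$. The steps affect $\sigma'$ as follows.
\begin{itemize}
\item Deleting an edge of a cycle decreases $\sigma'$ by at most $2+2+8=12$, while it decreases $\varphi$ by at least one.
\item Deleting a bridge increases $\sigma'$, by at least $34-2-8$.
\item Deleting an isolated vertex or folding a vertex decreases $\sigma'$ by at most $34$.
\end{itemize}
As no step increases $\varphi$, the second item proves the lemma for a non-critical bridge. In the other case, let $s\ge1$ be the gain and let $r=|G|-|H|\le6$.
Since $\alpha(H)\le\alpha(G)$, we have $\varphi(G)-\varphi(H)\le s+9r$. Hence $\sigma'(G)-\sigma'(H)\le 12(s+9r)+34r$, and
$$\Phi(G)-\Phi(H)\ge 1100s-34r-12(s+9r)-34r=1088s-176r>0.\qedhere$$
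\end{proof}

We can now carry out the induction. Its conclusion includes Theorem~\ref{thm-ineq}.

\begin{theorem}\label{thm-both}
Every plane triangle-free graph $G$ satisfies $\psi(G)\ge0$ and $\Phi(G)\ge0$.
\end{theorem}
\begin{proof}
Let $G$ be a counterexample with the fewest vertices, and subject to that with the fewest edges. Clearly $G$ is not null.
Every $4$-face of $G$ is a $4$-face of one of its components, and $f_4$ has a negative coefficient in both $\psi$ and $\Phi$. All other terms are additive over components. Hence $G$ is connected.
By Lemma~\ref{lemma-transfer}, the graph $G$ is not $6$-reducible and has no non-critical bridge. By Lemma~\ref{lemma-gain}(a) and (b), it is critical and has minimum degree at least two. By Lemma~\ref{lemma-cut}, it is $2$-connected.

Suppose that $G$ has a $2$-cut $\{w,w'\}$ such that both components $A$ and $B$ from Lemma~\ref{lemma-cut} have at least three vertices. The graphs $G_A$ and $G_B$ are then triangle-free and smaller than $G$.
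Draw each of them by letting the new path follow a path of $G$ through the removed component. We have
$$|G|=|G_A|+|G_B|-5,\qquad e(G)=e(G_A)+e(G_B)-5,$$
and $\alpha(G)\ge\alpha(G_A)+\alpha(G_B)-2$. No vertex of $B$ is adjacent to both $w$ and $w'$, so every $4$-cycle of $G$ avoids $A$ or $B$. Thus $f_4(G)\le f_4(G_A)+f_4(G_B)$.
A link of $G_A$ avoids the new $2$-vertices, and the connected graph $B$ lies on the same side of it as the new path. Hence it is a link of $G$. The same holds for $G_B$, and so $\tau(G)\ge\tau(G_A)+\tau(G_B)$.
Substituting into the definitions, we obtain $\psi(G)\ge\psi(G_A)+\psi(G_B)\ge0$ and $\Phi(G)\ge\Phi(G_A)+\Phi(G_B)\ge0$, a contradiction. Therefore, $G$ is almost $3$-connected.

If $G$ has a $2$-vertex, then it is a $5$-cycle or $K_4^*$ by Lemma~\ref{lemma-two}. The graph $K_4^*$ has $8$ vertices, $10$ edges, independence number $3$ and four $5$-faces, and its only $4$-cycle is a link.
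Both graphs thus have $\psi=\ex=\sigma=0$, and they are not counterexamples.

Hence $G$ is $3$-connected. By Lemma~\ref{lemma-three}, it is cubic, it has no $4$-faces, and $\psi(G)\ge\psi(G-N[v])\ge0$ for any vertex $v$. By (\ref{eq-euler}),
$$0\le\lambda(G)=|G|/2-10\le7\ex(G).$$
If $\ex(G)=0$, then all faces have length five and $G$ is the dodecahedron. But the dodecahedron has an independent set of size $8$, formed by the vertices of an inscribed cube, and so its value of $\ex$ is positive.
Therefore $\ex(G)\ge1$ and $\sigma(G)\le|G|\le14\ex(G)+20\le34\ex(G)$. It follows that $\Phi(G)\ge0$, which is a contradiction.
\end{proof}

Together with Lemma~\ref{lemma-tube}, this gives the main result.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We can assume that $G$ is connected, since adding a bridge between two components does not increase $\alpha(G)$ and creates neither a triangle nor a clean tube.
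The claim is clear for $|G|\le3$, so let $|G|\ge4$.

By Theorem~\ref{thm-both} and (\ref{eq-euler}), the numbers $\psi(G)$ and $\lambda(G)$ are non-negative and their sum is $7\ex(G)$. Since $\Phi(G)\ge0$, we have
$$\sigma(G)+2\lambda(G)\le1100\bigl(\psi(G)+\lambda(G)\bigr)+34\ex(G)=7734\ex(G).$$
Lemma~\ref{lemma-tube} now yields
$$|G|\le 6k\bigl(7734\ex(G)+4\bigr)+\tfrac72\ex(G)\le 50000k\bigl(\ex(G)+1\bigr).$$
As $\ex(G)+1=3\alpha(G)-|G|$, we conclude that $\alpha(G)\ge\frac{(1+\gamma_k)|G|}{3}$.
\end{proof}

\end{document}
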